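\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\newcommand\sym{\mathfrak S}
\newcommand\tsym{\tilde{\mathfrak S}}
\newcommand\talt{\tilde{\mathfrak A}}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\ve{\varepsilon}

\title{Blocks of double covers of symmetric groups\\ which are derived equivalent in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

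\begin{document}
\maketitle

\begin{abstract}
Given a family of finite groups and a prime $p$, a basic problem is to decide which of their $p$-blocks are derived equivalent. We solve this problem for $p=2$ and either family of double covers of the symmetric groups: two blocks are derived equivalent exactly when they have the same weight, and they are then splendidly Rickard equivalent. We deduce this from a theorem about arbitrary finite groups and arbitrary primes: a splendid Rickard equivalence lifts through central extensions by a $p$-group if and only if the isomorphism of defect groups which it induces lifts.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard way to study the blocks of a family of finite groups is to find a few blocks that can be understood directly, and to connect all the others to these by derived equivalences. For the symmetric groups the accessible blocks are the Rouquier blocks, and Chuang and Rouquier \cite{cr} showed that any two blocks of the same weight are derived equivalent. For the double covers in odd characteristic, analogous equivalences were predicted by Kessar and Schaps \cite{ks}, and their construction was completed by Ebert, Lauda and Vera \cite{elv} and by Brundan and Kleshchev \cite{bk}.

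This leaves the double covers in characteristic $2$, where linear and spin characters lie together in the same blocks. Bessenrodt and Olsson \cite{bo} determined the characters in each block, and Fayers \cite{f1,f2} studied the decomposition numbers of the Rouquier blocks in order to classify the spin characters with irreducible reduction. But it seems not to have been known whether an arbitrary block is equivalent to a Rouquier block, even at the level of characters: the perfect isometries of Brunat and Gramain \cite{bg} for double covers require $p$ to be odd.

In this paper we show that any two $2$-blocks of the same weight, for the same type of double cover, are splendidly Rickard equivalent. We also decide when blocks of the two different double covers are splendidly Rickard equivalent, and give the corresponding classification for the double covers of the alternating groups.

The Chuang--Rouquier construction cannot simply be repeated. It uses the fact that disjoint transpositions commute, and their preimages commute only up to sign. In odd characteristic the sign is handled with Clifford algebras, which requires $2$ to be invertible. In characteristic $2$ even the divided powers of the restriction functors fail to exist, as the coefficients $\frac12$ in \cite[\S2.10]{f1} show. We prove instead a general lifting theorem. Suppose $Z$ is a central $p$-subgroup of finite groups $G$ and $H$. A splendid Rickard equivalence between blocks of $G/Z$ and $H/Z$ determines an isomorphism of defect groups, and we show that the equivalence lifts to $G$ and $H$ if and only if this isomorphism does.

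For Morita equivalences, results of this kind go back to Puig's work on source algebras of central extensions \cite{pu2}; see also \cite{kl}. The idea of lifting Rickard complexes through central $p$-subgroups is due to Rouquier \cite{ro1,ro2}, who used it in his work on cyclic and abelian defect groups. So is the idea of assembling $p$-permutation modules from their Brauer quotients. We know of no earlier lifting theorem for complexes with arbitrary defect groups. The difficulty in general is that for a $p$-subgroup $Q\geqslant Z$ the group $C_G(Q)/Z$ can be smaller than $C_{G/Z}(Q/Z)$, so that homomorphisms between the terms of a complex need not lift. We overcome this by showing that each local complex is induced from the smaller group, compatibly with the choices already made at larger subgroups.

Section~\ref{back} collects the results we quote, and Section~\ref{mainsec} contains the statements of the main theorems. In Section~\ref{cxsec} we show how to correct maps which are chain maps or differentials only modulo projective homomorphisms. Section~\ref{liftsec} proves the lifting theorem, by downward induction on subgroups of the defect group, and Section~\ref{dcsec} applies it to the double covers. We finish with some open problems and an index of notation.

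\section{Background}\label{back}

\emph{We fix an algebraically closed field $k$ of characteristic $p$, and a complete discrete valuation ring $\cO$ of characteristic $0$ with residue field $k$.}

Groups are finite and modules are finitely generated. Graded modules and complexes are bounded, differentials have degree $1$, and $\simeq$ denotes homotopy equivalence. If $Y$ is a graded $kT$-module then $\End_T(Y)$ is its graded endomorphism algebra. If $Y$ has a differential $d$, then $\End_T(Y)$ has the differential $x\mapsto dx-(-1)^{\deg x}xd$.

\subsection{Double covers and their $2$-blocks}

The double covers $\tsym_n^+$ and $\tsym_n^-$ are central extensions of $\sym_n$ by a group $\langle z\rangle$ of order $2$. Preimages of disjoint transpositions have commutator $z$, and preimages of transpositions have order $2$ in $\tsym_n^+$ and order $4$ in $\tsym_n^-$. For $m\leqslant n$ the preimage of $\sym_m$ in $\tsym_n^\pm$ is $\tsym_m^\pm$. The preimage $\talt_n$ of the alternating group does not depend on the sign, and $\tsym_6^+\cong\tsym_6^-$.

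The $2$-blocks of $\tsym_n^\pm$ correspond bijectively to those of $\sym_n$, so each has a $2$-core $(r,r-1,\dots,1)$ and a \emph{weight} $w$, with $n=\binom{r+1}2+2w$. The number of simple modules in the block is the number of partitions of $w$, and a Sylow $2$-subgroup of $\tsym_{2w}^\pm$ is a defect group. The block is a \emph{Rouquier block} if $w\leqslant r+1$. See \cite{bo,f1}.

\subsection{$p$-permutation modules}

A homomorphism of $kT$-modules is \emph{projective} if it factors through a projective module, or equivalently if it is the trace $\Tr_1^T$ of a linear map. We write $\alpha\equiv\beta$ if $\alpha-\beta$ is projective, and call $\alpha$ a \emph{stable isomorphism} if it is invertible modulo projective homomorphisms. This happens exactly when the cone of $\alpha$ is a perfect complex. An injective (respectively surjective) stable isomorphism splits, with projective cokernel (respectively kernel). A stable isomorphism between modules without projective summands is an isomorphism.

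A \emph{$p$-permutation module} is a direct summand of a permutation module. For a $p$-subgroup $R\leqslant T$, the \emph{Brauer quotient} $M(R)$ is $M^R$ modulo the traces from proper subgroups of $R$. We use the following facts from \cite{br1} and \cite[\S\S3, 5]{bp}.

For a $T$-set $S$ we have $(kS)(R)=k[S^R]$. For $p$-permutation modules there are natural isomorphisms $\Hom_k(M,M')(R)\cong\Hom_k(M(R),M'(R))$ and, if $R\trianglelefteq R'$, $M(R)(R'/R)\cong M(R')$. The \emph{Brou\'e correspondence} $M\mapsto M(R)$ is a bijection from the indecomposable $p$-permutation modules with vertex $R$ to the indecomposable projective $k[N_T(R)/R]$-modules.

A \emph{Brauer pair of $M$} is a pair $(R,e)$, with $e$ a block idempotent of $kC_T(R)$, such that $eM(R)\ne0$. If $M$ is indecomposable, its Brauer pairs are the conjugates of the subpairs of a single pair $(R,e)$, in which $R$ is a vertex of $M$.

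The next lemma is well known; parts (1) and (4) are due to Bouc \cite{bouc}.

\begin{lemma}\label{bouc}
Let $\alpha:M\to M'$ be a homomorphism of $p$-permutation $kT$-modules, and let $R$ range over the $p$-subgroups of $T$.
\begin{enumerate}
\item If every $\alpha(R)$ is surjective, then $\alpha$ is split surjective.
\item If $\alpha(R)=0$ for all $R\ne1$, then $\alpha$ is projective.
\item If $\alpha(R)$ is bijective for all $R\ne1$, then $\alpha$ is a stable isomorphism.
\item A complex of $p$-permutation modules whose Brauer quotients are all acyclic is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), induction on $|R|$ shows that $M^R\to M'^R$ is surjective. Since $M'$ is a summand of a sum of modules $k[T/R]$, its identity map lifts to $M$.

In (2) we may assume both modules are permutation modules. The matrix of $\alpha$ is then supported on pairs of basis elements whose stabiliser has order prime to $p$, so $\alpha$ is a trace from $1$.

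For (3), add a projective module to $M$ to make $\alpha$ surjective. It then splits by (1), and the kernel is projective because its Brauer quotients at non-trivial subgroups vanish. For (4), apply (1) to the last non-zero differential and use induction on the length.
\end{proof}

\subsection{Brauer pairs and central quotients}\label{pairsec}

Let $Z$ be a central $p$-subgroup of $G$, and use bars for images in $\bar G=G/Z$. The map $b\mapsto\bar b$ is a bijection between the blocks of $kG$ and $k\bar G$, and the defect groups of $b$ are the preimages of those of $\bar b$.

Take a $p$-subgroup $Q\geqslant Z$. Then $\overline{C_G(Q)}$ is normal in $N_{\bar G}(\bar Q)$, and taking commutators embeds $C_{\bar G}(\bar Q)/\overline{C_G(Q)}$ in the abelian $p$-group $\Hom(\bar Q,Z)$. So if $e$ is a block of $kC_G(Q)$, its image $e'$ is a block of $k\overline{C_G(Q)}$, and the sum of the distinct $C_{\bar G}(\bar Q)$-conjugates of $e'$ is a block of $kC_{\bar G}(\bar Q)$. We reserve the notation $\bar e$ for this last block.

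Suppose $(Q,e)\trianglelefteq(R,f)$. Then $e-\Br_R(e)$ is a sum of traces from proper subgroups of $R$ containing $Z$, so $\Br_{\bar R}(e')$ is the image of $\Br_R(e)$. Hence
\begin{equation}\label{incl}
\Br_{\bar R}(e')f'=f',
\end{equation}
and therefore $(\bar Q,\bar e)\trianglelefteq(\bar R,\bar f)$. Thus $(Q,e)\mapsto(\bar Q,\bar e)$ preserves inclusion and conjugation, and its fibres are $C_{\bar G}(\bar Q)$-orbits. It follows that if $b$ has fusion system $\cF$ at a maximal pair $(P,e)$, then $\bar b$ has fusion system $\cF/Z$ at $(\bar P,\bar e)$.

\begin{thm}[\cite{bcglo,ch}]\label{fusion}
Let $\cF_1,\cF_2$ be saturated fusion systems on $P$ in which $Z$ is central, with $\cF_1/Z=\cF_2/Z$. Then there is an automorphism of $P$, inducing the identity on $Z$ and on $P/Z$, which carries $\cF_1$ to $\cF_2$.
\end{thm}

Indeed, by \cite{ch} every saturated fusion system has a centric linking system, unique up to isomorphism. So $\cF_1$ and $\cF_2$ underlie two central extensions by $Z$ of the same $p$-local finite group. By \cite[Theorems 6.8 and 6.13]{bcglo}, such an extension is determined up to equivalence by the underlying group extension $Z\to P\to P/Z$.

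\subsection{Splendid Rickard complexes}

We regard $(kG,kH)$-bimodules as $k[G\times H]$-modules, and write $*$ for the anti-automorphism of $kH$ which inverts group elements. Let $b,c$ be blocks of $kG,kH$. A \emph{splendid Rickard complex} for $(b,c)$ is a complex $X$ of $p$-permutation $(kGb,kHc)$-bimodules, projective on each side, such that the natural maps
\[
kHc\longrightarrow\End_G(X),\qquad kGb\longrightarrow\End_H(X)
\]
are homotopy equivalences of complexes of bimodules. If there is one, the blocks are \emph{splendidly Rickard equivalent}. This is an equivalence relation, and it implies derived equivalence. Taking $H$-fixed points in the first map gives
\begin{equation}\label{centre}
\End_{G\times H}(X)\simeq Z(kHc),
\end{equation}
which is a local ring in degree $0$. In particular, $X$ is the sum of an indecomposable complex and a contractible one.

The same definition applies over $\cO$, and every splendid Rickard complex over $k$ lifts to one over $\cO$ by \cite[Theorem 5.2]{ri}, whose proof applies to arbitrary blocks. So we can work over $k$.

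\begin{thm}[{\cite[Theorem 7.2 and its proof]{cr}}]\label{crthm}
Any two blocks of $k\sym_m$ and $k\sym_n$ of the same weight admit a splendid Rickard complex. Its terms are sums of summands of bimodules affording composites of induction and restriction functors between symmetric groups.
\end{thm}

\section{Defect isomorphisms and the main theorems}\label{mainsec}

To state the lifting theorem we need the local structure of a splendid Rickard complex. This goes back to Rickard \cite{ri} and Puig \cite{pu1}. We use the form proved by Breland and Miller, building on \cite{bp}.

\begin{thm}[{\cite[Theorems 1.1, 1.3 and \S8]{bm}}]\label{bmthm}
Let $X$ be an indecomposable splendid Rickard complex for $(b,c)$. There are maximal Brauer pairs $(P,e)$ of $b$ and $(P',f)$ of $c$, and an isomorphism $\theta:P'\to P$ with graph $\Delta_\theta=\{(\theta(u),u)\mid u\in P'\}$, such that the following hold.
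\begin{enumerate}
\item $\theta$ is an isomorphism between the fusion systems of these two pairs.
\item The Brauer pairs of the terms of $X$ are the conjugates of the subpairs of $(\Delta_\theta,e\otimes f^*)$.
\item For each such pair $(R,e_1\otimes f_1^*)$, the complex $e_1X(R)f_1$ is a splendid Rickard complex for $(e_1,f_1)$.
\end{enumerate}
\end{thm}

We call $\theta$ a \emph{defect isomorphism} of $X$, and of any splendid Rickard complex homotopy equivalent to $X$. Its graph is unique up to conjugacy.

For a common subgroup $Q$ of $G$ and $H$ we put $\Delta Q=\{(u,u)\mid u\in Q\}$. We write $M_C=k\otimes_{kC}M$ for the coinvariants of a normal subgroup $C$, and $\alpha_C$ for the map induced by a homomorphism $\alpha$.

\begin{thm}\label{lift}
Suppose $Z$ is a central $p$-subgroup of both $G$ and $H$, and $b,c$ are blocks of $kG,kH$. Let $\bar X$ be a splendid Rickard complex for $(\bar b,\bar c)$, with defect isomorphism $\theta:P'/Z\to P/Z$. The following are equivalent.
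\begin{enumerate}
\item $\theta$ lifts to an isomorphism $P'\to P$ which is the identity on $Z$.
\item There is a splendid Rickard complex $X$ for $(b,c)$ on which $\Delta Z$ acts trivially, with $X_Z\simeq\bar X$.
\end{enumerate}
When they hold, the terms of $X$ can be taken to be projective relative to the graph of a lift of $\theta$.
\end{thm}

From this we shall obtain the classification for double covers.

\begin{thm}\label{main}
Let $p=2$, and work over either $k$ or $\cO$. Let $B$ be a block of $\tsym_m^\sigma$ of weight $v$ and $B'$ a block of $\tsym_n^\tau$ of weight $w$, where $\sigma,\tau\in\{+,-\}$.
\begin{enumerate}
\item $B$ and $B'$ are splendidly Rickard equivalent if and only if $v=w$ and either $\sigma=\tau$ or $w\in\{0,3\}$.
\item If $\sigma=\tau$, then $B$ and $B'$ are derived equivalent if and only if $v=w$.
\item Two blocks of $\talt_m$ and $\talt_n$ are splendidly Rickard equivalent if and only if their defect groups have the same order.
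\end{enumerate}
\end{thm}

In particular, every $2$-block of $\tsym_n^\pm$ of weight $w$ is splendidly Rickard equivalent to a Rouquier block, and also to the principal block of $\tsym_{2w}^\pm$.

Theorem~\ref{lift} also carries the conclusion of Brou\'e's abelian defect group conjecture over to central extensions, where the defect group need no longer be abelian.

\begin{cory}
Let $Z$ be a central $p$-subgroup of $G$, let $b$ be a block of $kG$ with defect group $P$, and let $c$ be its Brauer correspondent in $N_G(P)$. If $(\bar b,\bar c)$ has a splendid Rickard complex with relatively $\Delta\bar P$-projective terms, then $b$ and $c$ are splendidly Rickard equivalent.
\end{cory}

\begin{proof}
The identity map of $\bar P$ is a defect isomorphism, and it lifts.
\end{proof}

\section{Complexes of $p$-permutation modules}\label{cxsec}

\subsection{Brauer quotients of coinvariants}

Suppose $C\trianglelefteq T$, and $M$ is a $p$-permutation $kT$-module which is projective over $C$. The vertices of its summands meet $C$ trivially, so $M$ is a summand of $kS$ for a $T$-set $S$ on which $C$ acts freely. Hence $M_C$ is a $p$-permutation $k[T/C]$-module, and each $M(R)$ is projective over $C_C(R)$.

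\begin{lemma}\label{coinv}
With $M$ as above, let $U/C$ be a $p$-subgroup of $T/C$. The maps $M^R\to(M_C)^{U/C}$ induce a natural isomorphism of $kN_T(U)$-modules
\[
\Bigl(\bigoplus_RM(R)\Bigr)_C\cong(M_C)(U/C),
\]
where $R$ runs over the complements to $C$ in $U$.
\end{lemma}

\begin{proof}
A trace from a proper subgroup of $R$ is sent to a trace from a proper subgroup of $U/C$, so the map is defined. By naturality we may take $M=kS$ with $C$ acting freely on $S$. An orbit $Cs$ is fixed by $U$ exactly when the stabiliser of $s$ in $U$ is a complement to $C$. So $(S/C)^U=(\bigsqcup_RS^R)/C$.
\end{proof}

The stabiliser in $C$ of a complement $R$ is $C_C(R)$, and for projective modules the trace identifies coinvariants with invariants. So if $Y$ is a complex of modules as in the lemma, we can apply the lemma to $\End_k(Y)$ to get
\begin{equation}\label{endbr}
\End_C(Y)(U/C)\cong\bigoplus_R\End_{C_C(R)}(Y(R)),
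\end{equation}
where $R$ now runs over representatives of the $C$-classes of complements.

\begin{cory}\label{reflect}
Let $Z$ be a central $p$-subgroup of $T$, and consider $p$-permutation $kT$-modules which are free over $kZ$. A homomorphism $\alpha$ of such modules is split surjective if $\alpha_Z$ is. A complex $E$ of such modules is contractible if $E_Z$ is.
\end{cory}

\begin{proof}
If $R\cap Z\ne1$ then $M(R)=0$. Otherwise $M(R)$ is free over the local ring $kZ$, and by Lemma~\ref{coinv} $M(R)_Z$ is naturally a summand of $M_Z(RZ/Z)$. So every $\alpha(R)$ is surjective and every $E(R)$ is acyclic. Now apply Lemma~\ref{bouc}.
\end{proof}

In the next lemma we do not assume that $\partial^2=0$.

\begin{lemma}\label{htpy}
Let $Z$ be a central $p$-subgroup of $T$, and $E$ a graded $p$-permutation $kT$-module, free over $kZ$, with an endomorphism $\partial$ of degree $1$. Suppose that $\partial_Z$ is a differential, and that the Brauer quotients of $E_Z$ at $p$-subgroups of $T/Z$ have no cohomology in positive degrees. Then for each $n\geqslant1$ there is a $kT$-homomorphism $h_n:E^n\to E^{n-1}$ such that $(\partial h_n)_Z$ fixes every cocycle in $E_Z^n$.
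\end{lemma}

\begin{proof}
For large $n$ take $h_n=0$. Suppose $h=h_{n+1}$ has been found, so that $\partial h\partial=\partial$ on $E_Z^n$. Consider the map
\[
(\partial,h\partial):E^{n-1}\oplus E^n\longrightarrow E^n.
\]
If $x$ lies in a Brauer quotient of $E_Z^n$, then $x-h\partial x$ is a cocycle, and hence a coboundary. So by Lemma~\ref{bouc}(1) and Corollary~\ref{reflect} the map is split surjective, say $\partial a+h\partial a'=1$.

If $x\in E_Z^n$ is a cocycle, then $0=\partial x=\partial h\partial a'x=\partial a'x$, and so $x=\partial ax$. We can therefore take $h_n=a$.
\end{proof}

\subsection{Rigid complexes}

Suppose $C\trianglelefteq T$. We call a complex $Y$ of $p$-permutation $kT$-modules \emph{$C$-rigid} if its terms are projective over $C$, and every Brauer quotient of the complex of $k[T/C]$-modules $\End_C(Y)$ has cohomology only in degree $0$. This property passes to direct summands, and is preserved by adding a contractible complex of projective modules.

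For any graded $kT$-module $Y$ which is projective over $C$ we have $\Tr_1^C\End_k(Y)=\End_C(Y)$. So the projective endomorphisms of $Y$ are precisely the elements of $\Tr_1^{T/C}\End_C(Y)$. In particular, they are preserved by every $k[T/C]$-linear operator on $\End_C(Y)$.

\begin{propn}\label{chain}
Suppose $(Y,d)$ is $C$-rigid, and $\eta\in\End_T(Y)$ has degree $0$ with $d\eta\equiv\eta d$. Then there is a chain map $\eta'\equiv\eta$.
\end{propn}

\begin{proof}
Apply Lemma~\ref{htpy} to the complex $(\End_C(Y),\partial)$, with the group $T/C$ and with $Z=1$. Since $\partial\eta$ is a projective endomorphism and a cocycle, we can take $\eta'=\eta-h_1\partial\eta$.
\end{proof}

\begin{propn}\label{diffl}
Let $Z\leqslant C\trianglelefteq T$, with $Z$ a central $p$-subgroup of $T$. Let $V$ be a graded $p$-permutation $kT$-module, projective over $C$, with an endomorphism $\delta$ of degree $1$ such that $\delta^2\equiv0$. Suppose $d\equiv\delta_Z$ is a differential making $V_Z$ a $C/Z$-rigid complex of $k[T/Z]$-modules. Then there is a differential $\delta'\equiv\delta$ on $V$ with $\delta'_Z=d$.
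\end{propn}

\begin{proof}
Let $E=\End_C(V)$, with $T/C$ acting by conjugation and $Z$ by multiplication. If $S$ is a $T$-set on which $C$ acts freely, then $T/C\times Z$ permutes the basis $(S\times S)/C$ of $\End_C(kS)$, and $Z$ acts freely on it with quotient $(S/Z\times S/Z)/C$. Passing to summands, we see that $E$ is a $p$-permutation module for $T/C\times Z$, that it is free over $kZ$, and that $E_Z=\End_{C/Z}(V_Z)$.

Since $\Tr_1^{T/C}E$ maps onto $\Tr_1^{T/C}E_Z$, we can alter $\delta$ by a projective map so that $\delta_Z=d$. Put $\partial x=\delta x-(-1)^{\deg x}x\delta$, and take $h=h_2$ from Lemma~\ref{htpy}.

Let $J$ be the radical of $kZ$, and suppose $\omega=\delta^2$ lies in $J^nE$ with $n\geqslant1$; this holds for $n=1$. On
\[
J^nE/J^{n+1}E\cong(J^n/J^{n+1})\otimes_kE_Z
\]
the operators $\partial$ and $h$ act through $\partial_Z$ and $h_Z$. Since $\partial\omega=0$, we get $\omega-\partial h\omega\in J^{n+1}E$. Hence
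\[
(\delta-h\omega)^2=\omega-\partial h\omega+(h\omega)^2\in J^{n+1}E.
\]
Now $h\omega$ is projective because $\omega$ is, and it lies in $JE$. So replacing $\delta$ with $\delta-h\omega$ preserves the hypotheses and does not change $\partial_Z$. Since $J$ is nilpotent, after finitely many such steps we have $\delta^2=0$.
\end{proof}

We need one more consequence of the vanishing of self-extensions.

\begin{lemma}\label{twist}
Let $T_0$ be a normal subgroup of $p$-power index in $T$. Let $Y$ be a complex of relatively $T_0$-projective $kT$-modules with $H^1\End_T(Y)=0$. Then $\Ind_{T_0}^T\Res_{T_0}Y\cong Y^{\oplus|T:T_0|}$.
\end{lemma}

\begin{proof}
We show by induction that $Y\otimes A\cong Y^{\oplus\dim A}$ for every $k[T/T_0]$-module $A$. Choose a submodule $A'$ with $A/A'\cong k$. The sequence $0\to Y\otimes A'\to Y\otimes A\to Y\to0$ splits over $T_0$, so in each degree it splits over $T$. The obstruction to splitting it as a sequence of complexes then lies in $H^1\Hom_T(Y,Y\otimes A')$, which is zero by induction. Now take $A=k[T/T_0]$.
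\end{proof}

\section{Proof of Theorem~\ref{lift}}\label{liftsec}

Put $\Gamma=G\times H$ and $\bar\Gamma=\bar G\times\bar H$. Then $\Gamma/\Delta Z$ is a central extension of $\bar\Gamma$ by $Z$, embedded as $Z\times1$.

Suppose (2) holds. Then $X_Z(\Delta_\theta)$ is not acyclic, so by Lemma~\ref{coinv} there is a subgroup $R\leqslant\Gamma$ with image $\Delta_\theta$ and with $R\cap(Z\times Z)=\Delta Z$. This subgroup is the graph of a lift as in (1).

Now suppose (1) holds. We may take $\bar X$ to be indecomposable. Lift the two maximal Brauer pairs given by Theorem~\ref{bmthm} to $G$ and $H$, as in \S\ref{pairsec}. By Theorem~\ref{fusion} we can choose the lift of $\theta$ to be an isomorphism between the fusion systems of the lifted pairs. We use it to identify $P'$ with $P$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Standing hypotheses for Section~\ref{liftsec}.} The maximal Brauer pairs $(P,e_P)$ of $b$ and $(P,f_P)$ of $c$ have the same fusion system $\cF$. Their subpairs are written $(Q,e_Q)$ and $(Q,f_Q)$. For $Z\leqslant Q\leqslant P$ we put
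\[
\ve_Q=e_Q\otimes f_Q^*,\qquad\ve'_Q=e'_Q\otimes(f'_Q)^*,\qquad\bar\ve_Q=\bar e_Q\otimes\bar f_Q^*.
\]
Every Brauer pair of a term of $\bar X$ is conjugate to a subpair of $(\Delta\bar P,\bar\ve_P)$.}}
\medskip

We shall allow ourselves to add contractible summands to $\bar X$, provided the last condition is kept.

\subsection{Local functors}\label{locsec}

Let $\cM$ be the category of $p$-permutation $k\Gamma$-modules on which $\Delta Z$ acts trivially and whose Brauer pairs are conjugate to subpairs of $(\Delta P,\ve_P)$. Let $\bar\cM$ be the category of $p$-permutation $k\bar\Gamma$-modules whose Brauer pairs are conjugate to subpairs of $(\Delta\bar P,\bar\ve_P)$. The modules in both categories are projective on each side.

The subpairs that concern us are $(\Delta Q,\ve_Q)$ and $(\Delta\bar Q,\bar\ve_Q)$ for $Z\leqslant Q\leqslant P$. Because the two fusion systems agree, two pairs of either kind are conjugate exactly when the corresponding subgroups $Q$ are $\cF$-conjugate. Choose fully normalised representatives
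\[
P=Q_1,\ Q_2,\ \dots,\ Q_s=Z
\]
for these $\cF$-classes, with $|Q_1|\geqslant\dots\geqslant|Q_s|$.

For $Z\leqslant Q\leqslant P$ we define the following groups, omitting $Q$ from the notation.
\begin{itemize}
\item $\hat L=N_\Gamma(\Delta Q,\ve_Q)/\Delta Q$.
\item $N$ is the stabiliser of $\ve'_Q$ in $N_{\bar\Gamma}(\Delta\bar Q)$, modulo $\Delta\bar Q$.
\item $L=\hat L/Z$, which is a subgroup of $N$.
\item $K$ is the image in $N$ of the stabiliser of $\ve'_Q$ in $C_{\bar G}(\bar Q)\times C_{\bar H}(\bar Q)$.
\item $\hat C=C_G(Q)\times1$, which embeds as a normal subgroup of $\hat L$, and $C=\hat C/Z\trianglelefteq L$.
\end{itemize}
Put $\Lambda=k\hat L\ve_Q$ and $\bar\Lambda=kN\ve'_Q$, and note that $\Lambda_Z=kL\ve'_Q$. For $M\in\cM$ and $\bar M\in\bar\cM$ define
\[
M[Q]=\ve_QM(\Delta Q),\qquad\bar M[Q]=\ve'_Q\bar M(\Delta\bar Q).
\]
These are $p$-permutation modules for $\Lambda$ and $\bar\Lambda$, and are projective over $\hat C$ and $C$ respectively. We have $M[Z]=M$ and $\bar M[Z]=\bar M$. For the rest of this section $\Ind$ means $\Ind_L^N$.

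\begin{lemma}\label{groups}
We have $N=KL$, and $K\cap L$ is a normal subgroup of $p$-power index in $K$. If $Q$ is fully normalised and $C_{\bar P}(\bar Q)\leqslant\bar Q$, then $N=OL$ for a normal $p$-subgroup $O$ of $N$.
\end{lemma}

\begin{proof}
An element of $N$ is represented by some $(g,h)\in N_G(Q,e_Q)\times N_H(Q,f_Q)$ with $g$ and $h$ acting in the same way on $\bar Q$. Since the fusion systems agree, some $g_1\in N_G(Q,e_Q)$ acts on $Q$ as $h$ does. Then $(g_1,h)$ represents an element of $L$, and $(gg_1^{-1},1)$ an element of $K$. So $N=KL$. The group $K\cap L$ contains the image of $C_G(Q)\times C_H(Q)$, and modulo this image $K$ is an abelian $p$-group.

The $\cF$-automorphisms of $Q$ which are trivial on $\bar Q$ form a normal $p$-subgroup of $\Aut_\cF(Q)$. If $Q$ is fully normalised they therefore lie in $\Aut_P(Q)$, so that $gg_1^{-1}\in uC_G(Q)$ with $\bar u\in C_{\bar P}(\bar Q)$. So for the last statement we can take $O$ to be the image of $Z(\bar Q)\times1$.
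\end{proof}

\begin{lemma}\label{locind}
If $M\in\cM$, then $M_Z\in\bar\cM$, and there is a natural isomorphism $M_Z[Q]\cong\Ind(M[Q]_Z)$.
\end{lemma}

\begin{proof}
Take a $p$-subgroup $\bar R\leqslant\bar\Gamma$. By Lemma~\ref{coinv} for the group $\Gamma/\Delta Z$,
\[
M_Z(\bar R)\cong\bigoplus_{(R,e)}(eM(R))_Z,
\]
summing over the Brauer pairs of $M$ for which $R$ contains $\Delta Z$ and has image $\bar R$. Each of these has the form ${}^x(\Delta Q',\ve_{Q'})$. The idempotent ${}^x\ve'_{Q'}$ acts as the identity on the corresponding summand, and hence so does ${}^x\bar\ve_{Q'}$. This shows that $M_Z\in\bar\cM$.

Now let $\bar R=\Delta\bar Q$. Each $R$ then has centraliser $C_G(Q)\times C_H(Q)$, and $\ve'_Q$ picks out the summands with $e=\ve_Q$. For these summands $Q'$ is $\cF$-conjugate to $Q$, so we may take $Q'=Q$, and then $x$ represents an element of $N$. Thus $N$ permutes these summands transitively. One of them is $M[Q]_Z$, and its stabiliser is $L$.
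\end{proof}

The next lemma is our version of Rouquier's gluing of $p$-permutation modules.

\begin{lemma}\label{glue}
Let $Q=Q_j$ and $M,M'\in\cM$.
\begin{enumerate}
\item Suppose $\alpha:M\to M'$ is a homomorphism. If $\alpha[Q_i]=0$ for all $i<j$, then $\alpha[Q]$ is projective. If $\alpha[Q_i]$ is bijective for all $i<j$, then $\alpha[Q]$ is a stable isomorphism.
\item Every projective homomorphism $M[Q]\to M'[Q]$ equals $\alpha[Q]$ for some $\alpha:M\to M'$ with $\alpha[Q_i]=0$ for all $i<j$.
\item Every projective $\Lambda$-module is isomorphic to $M''[Q]$ for some $M''\in\cM$ whose indecomposable summands have vertex $\Delta Q$, with $M''[Q_i]=0$ for all $i<j$.
\end{enumerate}
The same statements hold for $\bar\cM$, with $\bar\Lambda$ and $\Delta\bar Q$ in place of $\Lambda$ and $\Delta Q$.
\end{lemma}

\begin{proof}
(1) If $R/\Delta Q$ is a non-trivial $p$-subgroup of $\hat L$, then $\alpha[Q](R/\Delta Q)$ is a summand of $\alpha(R)=\bigoplus_ee\alpha(R)$. For each block $e$, either $(R,e)$ is conjugate to $(\Delta Q_i,\ve_{Q_i})$ for some $i<j$, or $eM(R)=eM'(R)=0$. Now apply Lemma~\ref{bouc}(2,3).

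(2) Write the given map as $\Tr_1^{\hat L}\gamma$. Extend $\gamma$ by zero on $(1-\ve_Q)M(\Delta Q)$, and lift it to $\tilde\gamma\in\Hom_{\Delta Q}(M,M')$. Put $\alpha=\Tr_{\Delta Q}^\Gamma\tilde\gamma$. By Mackey's formula, $\alpha(R)=0$ unless $R$ is conjugate to a subgroup of $\Delta Q$, while
\[
\alpha(\Delta Q)=\Tr_1^{N_\Gamma(\Delta Q)/\Delta Q}\gamma.
\]
Distinct conjugates of $\ve_Q$ under $N_\Gamma(\Delta Q)$ are orthogonal, so $\alpha[Q]$ is the given map. Moreover $e\alpha(\Delta Q)=0$ if $e$ is not one of these conjugates. Hence $\alpha[Q_i]=0$ for $i<j$.

(3) Induce the module to $N_\Gamma(\Delta Q)/\Delta Q$, and let $M''$ be the sum of the Brou\'e correspondents of the indecomposable summands. Each of these has $(\Delta Q,\ve_Q)$ as a maximal Brauer pair, which gives the result.

The same arguments apply to $\bar\cM$, because the distinct conjugates of $\ve'_Q$ under $N_{\bar\Gamma}(\Delta\bar Q)$ are orthogonal and $\bar\ve_Q$ is a sum of some of them.
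\end{proof}

\subsection{The local complexes}

In this subsection we fix $Q=Q_j$ and put $Y=\bar X[Q]$, with differential $d$. By Theorem~\ref{bmthm}, $\bar\ve_Q\bar X(\Delta\bar Q)$ is a splendid Rickard complex for $(\bar e_Q,\bar f_Q)$. As a complex of bimodules it is induced from $Y$, and by Clifford theory its endomorphism complex is $\End_K(Y)$. So by \eqref{centre},
\begin{equation}\label{yloc}
H^1\End_K(Y)=0,\qquad H^0\End_K(Y)\text{ is a local ring}.
\end{equation}
Also $Y$ is not acyclic. These remarks apply to any $Q$ between $Z$ and $P$.

\begin{lemma}\label{rigid}
The complex $\Res_LY$ is $C$-rigid.
\end{lemma}

\begin{proof}
Let $R/\Delta\bar Q$ be a $p$-subgroup of $L$, and $R_1$ the projection of $R$ to $\bar G$. The centraliser of $R/\Delta\bar Q$ in $C$ is $I_0=C\cap I$, where $I=C_{\bar G}(R_1)$. Since $R_1\geqslant\bar Q$, the group $I_0$ is normal of $p$-power index in $I$. The complex $Y(R/\Delta\bar Q)$ is a summand of $\bar X(R)$, so by \eqref{endbr} it suffices to show that $\End_{I_0}(\bar X(R))$ has cohomology only in degree $0$.

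We may assume $\bar X(R)\ne0$, so that $R$ meets $\bar G\times1$ trivially. Applying \eqref{endbr} to $\bar G\times1\trianglelefteq\bar\Gamma$, we find that $\End_I(\bar X(R))$ is a summand of a Brauer quotient of $\End_{\bar G}(\bar X)\simeq k\bar H\bar c$. So it has cohomology only in degree $0$. Now
\[
\End_{I_0}(\bar X(R))\cong\Hom_I\bigl(\bar X(R),\bar X(R)\otimes k[I/I_0]\bigr).
\]
The terms of $\bar X(R)$ are projective over $I$, and $k[I/I_0]$ has only trivial composition factors. So this complex is filtered by copies of $\End_I(\bar X(R))$, and the result follows.
\end{proof}

\begin{lemma}\label{copies}
As a complex of $kK$-modules, $\Ind\Res_LY$ is a direct sum of copies of $Y$.
\end{lemma}

\begin{proof}
Let $\bar M$ be an indecomposable summand of a term of $\bar X$, with maximal Brauer pair $(\Delta\bar Q_i,\bar\ve_{Q_i})$. Use Lemma~\ref{glue}(3) at $Q_i$ to find $M\in\cM$ with $M[Q_i]$ free of rank $1$. Then $M_Z$ is relatively $\Delta\bar Q_i$-projective, and by Lemma~\ref{locind} $M_Z[Q_i]$ is free of rank $1$. By the Brou\'e correspondence, $\bar M$ is a summand of $M_Z$. Lemma~\ref{locind} at $Q$ now shows that $\bar M[Q]$ is relatively $L$-projective.

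Since $N=KL$, we have $\Res_K\Ind=\Ind_{K\cap L}^K\Res_{K\cap L}$. So the terms of $\Res_KY$ are relatively $(K\cap L)$-projective, and the result follows from \eqref{yloc} and Lemma~\ref{twist}.
\end{proof}

We come to the central step: if $Y$ is induced from $L$ modulo projective maps, then up to quasi-isomorphism it is induced from $L$, in a compatible way. All maps below other than $\delta$ and the differentials have degree $0$.

\begin{propn}\label{induced}
Let $V$ be a graded $\Lambda_Z$-module with an endomorphism $\delta$ of degree $1$, and let $\phi:\Ind V\to Y$ be a stable isomorphism with $\phi\circ\Ind\delta\equiv d\phi$. Then there are a complex $(W,d_W)$ of $\Lambda_Z$-modules, a stable isomorphism $\psi:V\to W$ and a quasi-isomorphism $\chi:\Ind W\to Y$ such that
\begin{equation}\label{compat}
\psi\delta\equiv d_W\psi,\qquad\chi\circ\Ind\psi\equiv\phi.
\end{equation}
\end{propn}

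\begin{proof}
$V$ is naturally a summand of $\Res_L\Ind V$. Using $\phi$ and a stable inverse, we obtain $kL$-homomorphisms $\iota:V\to Y$ and $\rho:Y\to V$ with
\[
\rho\iota\equiv1,\qquad\iota\delta\equiv d\iota,\qquad\delta\rho\equiv\rho d,
\]
where $\iota$ is adjoint to $\phi$. By Lemma~\ref{rigid} and Proposition~\ref{chain} there is a chain map $\eta\equiv\iota\rho$. Idempotents lift along surjections of finite-dimensional algebras, so we may take $\eta$ to be idempotent.

Put $W=\eta Y$ and $\psi=\eta\iota$, and let $\chi$ be adjoint to the inclusion $W\to\Res_LY$. Then $\rho|_W$ is a stable inverse of $\psi$, and \eqref{compat} holds. In particular $\chi$ is a chain map which is a stable isomorphism in each degree. It remains to arrange that $\chi$ is a quasi-isomorphism.

\medskip\noindent\textbf{Case 1: $C_{\bar P}(\bar Q)\nleqslant\bar Q$.}
Let $Q^+$ be the preimage in $P$ of $\bar QC_{\bar P}(\bar Q)$. Then $R=\Delta\bar Q^+/\Delta\bar Q$ is a non-trivial $p$-subgroup of $K$, so $\chi(R)$ is an isomorphism of complexes. By \eqref{incl}, the complex of vector spaces $Y(R)$ has $\bar X[Q^+]$ as a summand, so it is not acyclic.

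Work in the homotopy category of $kK$-modules. By Lemma~\ref{copies}, \eqref{yloc} and the Krull--Schmidt theorem, $\Ind W\simeq Y^{\oplus m}$ for some $m\geqslant0$. Comparing the cohomology of the Brauer quotients at $R$ gives $m=1$. So $\chi$ can be regarded as an element of the local ring $H^0\End_K(Y)$. It acts invertibly on the cohomology of $Y(R)$, so it is not nilpotent, and is therefore a unit.

\medskip\noindent\textbf{Case 2: $C_{\bar P}(\bar Q)\leqslant\bar Q$.}
Since $Q$ is fully normalised in $\cF$, so is $\bar Q$ in $\cF/Z$. Hence $\bar e_Q$ has the central defect group $C_{\bar P}(\bar Q)=Z(\bar Q)$, and has only one simple module. Over such an algebra, a minimal complex of projective modules with no self-extensions has only one non-zero term: otherwise a map from the first term to the last which is not in the radical would be a self-extension. So the Rickard complex $\bar\ve_Q\bar X(\Delta\bar Q)$ has cohomology in a single degree $t$, and this cohomology affords a Morita equivalence between two blocks.

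Thus $A=H^t(Y)$ is indecomposable. The summand $W$ of $\Res_LY$ also has cohomology only in degree $t$; call it $A_0$. The cone of $\chi$ is perfect, so $H^t(\chi):\Ind A_0\to A$ is a stable isomorphism.

A projective summand of $A_0$ is also injective, so it splits off from $W$ as a complex concentrated in degree $t$. Discarding it does not affect \eqref{compat}. So we may assume that $A_0$ has no projective summand, which is to say that $\soc(kL)A_0=0$.

By Lemma~\ref{groups} we have $N=OL$ with $O$ a normal $p$-subgroup. So the simple $kN$-modules restrict to pairwise non-isomorphic simple $kL$-modules, and the radical of $kL$ lies in that of $kN$. Since $kN$ is free as a right $kL$-module, it follows that $\soc(kN)\subseteq kN\soc(kL)$. The two-sided ideal $\soc(kN)$ therefore kills $\Ind A_0$, so $\Ind A_0$ has no projective summand.

If $A$ is not projective, it follows that $H^t(\chi)$ is an isomorphism, and we are done. If $A$ is projective, it follows that $A_0=0$. In this case let $U$ be the projective cover, as a $kL$-module, of the simple head of $A$. By Frobenius reciprocity $\Ind U$ has the same head as $A$, so $\Ind U\cong A$. Add $U$ to $W$ in degree $t$, and extend $\chi$ by a map from $\Ind U$ to the cocycles in $Y^t$ which lifts this isomorphism. Then $\chi$ is a quasi-isomorphism, and \eqref{compat} still holds.
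\end{proof}

\subsection{The induction}

An \emph{approximation} consists of a graded object $X$ of $\cM$, an endomorphism $\delta$ of $X$ of degree $1$, a complex $(\bar X,d)$ over $\bar\cM$ in the given homotopy class, and a graded homomorphism $\phi:X_Z\to\bar X$. Say that it is \emph{exact at $Q$} if
\[
\delta^2[Q]=0,\qquad(\phi\delta_Z-d\phi)[Q]=0,\qquad\phi[Q]\text{ is bijective}.
\]

\begin{propn}\label{approx}
For $0\leqslant j\leqslant s$ there is an approximation which is exact at $Q_1,\dots,Q_j$.
\end{propn}

\begin{proof}
For $j=0$ take $X=0$. Now suppose we have an approximation which is exact at $Q_i$ for $i<j$. Put $Q=Q_j$, $Y=\bar X[Q]$ and $V=X[Q]_Z$, and identify $X_Z[Q]$ with $\Ind V$ by Lemma~\ref{locind}. By Lemma~\ref{glue}(1) we have $\delta[Q]^2\equiv0$, and Proposition~\ref{induced} applies to $V$, $\delta[Q]_Z$ and $\phi[Q]$. Take $W,\psi,\chi$ as given there.

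By adding contractible complexes of projective $\Lambda_Z$-modules to $W$, we can make $\psi$ injective and $\chi$ surjective without disturbing \eqref{compat}. Then as a graded module $W=V\oplus U_Z$ for a graded projective $\Lambda$-module $U$, with $\psi$ the inclusion. The kernel $F$ of $\chi$ is an acyclic complex of projective $\bar\Lambda$-modules, so it is contractible. Since $\chi$ splits in each degree, we obtain an isomorphism of complexes
\[
\phi':\Ind W\longrightarrow Y\oplus F
\]
with first component $\chi$. By \eqref{compat} we have $\phi'\equiv\phi[Q]\oplus0$ and $d_W\equiv\delta[Q]_Z\oplus0$.

$W$ is a summand of $\Res_L\Ind W\cong\Res_L(Y\oplus F)$, so it is $C$-rigid by Lemma~\ref{rigid}. Proposition~\ref{diffl}, applied to $Z\leqslant\hat C\trianglelefteq\hat L$, now gives a differential $\delta'\equiv\delta[Q]\oplus0$ on $X[Q]\oplus U$ with $\delta'_Z=d_W$.

We transfer these changes to $X$ and $\bar X$. Use Lemma~\ref{glue}(3) to add to $X$ a graded module whose value at $Q$ is $U$. Since $F$ is a sum of cones of identity maps of projective modules, we can likewise add to $\bar X$ a contractible complex whose value at $Q$ is $F$. Extend $\delta$ and $\phi$ by zero. Then $\delta'-\delta[Q]$ and $\phi'-\phi[Q]$ are projective, so by Lemma~\ref{glue}(2) we can alter $\delta$ and $\phi$ to obtain $\delta[Q]=\delta'$ and $\phi[Q]=\phi'$.

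The new approximation is exact at $Q$. For $i<j$, all the modules and maps we have added vanish at $Q_i$, and by Lemma~\ref{locind} the same is true after taking $Z$-coinvariants. So it is still exact at $Q_i$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{lift}]
Take an approximation which is exact at $Q_s=Z$. Then $(X,\delta)$ is a complex of $(kGb,kHc)$-bimodules with terms in $\cM$, and $X_Z\cong\bar X$. In particular its terms are relatively $\Delta P$-projective.

Consider the natural map $kHc\to\End_G(X)$. Using permutation bases as in the proof of Proposition~\ref{diffl}, we see that both sides consist of $p$-permutation modules for $(H\times H)/\Delta Z$ which are free over $kZ$, and that taking $Z$-coinvariants gives the natural map $k\bar H\bar c\to\End_{\bar G}(\bar X)$. The latter is a homotopy equivalence. Applying Corollary~\ref{reflect} to the cone, we find that the former is too. The same argument works with $G$ and $H$ interchanged, so $X$ is a splendid Rickard complex.
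\end{proof}

\section{Proof of Theorem~\ref{main}}\label{dcsec}

In this section $p=2$ and $Z=\langle z\rangle$. A block with the central defect group $Z$ is a matrix algebra over $kZ$, and its indecomposable projective module gives a splendid equivalence with $kZ$. So all such blocks are splendidly Rickard equivalent.

\subsection{Covers of the same type}\label{samesec}

Suppose $\sigma=\tau$ and $v=w$. Let $\bar X$ be the complex given by Theorem~\ref{crthm} for the corresponding blocks of $\sym_m$ and $\sym_n$, and let $\theta$ be a defect isomorphism of $\bar X$.

A composite of induction and restriction functors is afforded by an $(\sym_m,\sym_n)$-biset, and multiplication maps this biset equivariantly to $\sym_l$ for large $l$. Since $\bar X(\Delta_\theta)\ne0$, the group $\Delta_\theta$ fixes a point of one of these bisets, and hence fixes some $x\in\sym_l$. This means that $\theta$ is conjugation by $x$. Conjugation by a preimage of $x$ in $\tsym_l^\sigma$ lifts $\theta$ and fixes $z$. So Theorem~\ref{lift} gives a splendid Rickard complex $X$ for $B$ and $B'$.

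Conversely, derived equivalent blocks have the same number of simple modules, which determines the weight unless the weight is $0$ or $1$. By what we have just proved, blocks of these two weights are equivalent to the group algebras of groups of orders $2$ and $4$ respectively, so their centres distinguish them. This proves part (2).

\subsection{Covers of opposite types}

Now suppose $\sigma\ne\tau$. The argument just given shows that $v=w$ is still necessary. By \S\ref{samesec} we may then assume that $B$ and $B'$ are the principal blocks of $\tsym_{2w}^+$ and $\tsym_{2w}^-$. For $w=0$ or $3$ these groups are isomorphic. For other $w$ it suffices, by Theorem~\ref{bmthm}, to show that their $2$-fusion systems are not isomorphic.

If $w=1$ or $2$, then $z$ is the only involution in $\tsym_{2w}^-$ but not in $\tsym_{2w}^+$. So the Sylow subgroups are not isomorphic.

Suppose $w\geqslant4$, and let $\bar P$ be a Sylow $2$-subgroup of $\sym_{2w}$ containing $(1\,2),(3\,4),\dots,(2w-1\ 2w)$ and $(1\,3)(2\,4)$. It contains at least two involutions of each cycle type, so $Z$ is the centre of both fusion systems. An isomorphism between them would therefore induce an automorphism of the fusion system of $\sym_{2w}$.

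We claim that the transpositions form the only class of involutions for which all products of two distinct commuting members are conjugate. Take the class of cycle type $2^j$ with $j\geqslant2$. Replacing a factor $(1\,2)(3\,4)$ by $(1\,3)(2\,4)$ gives a commuting pair whose product has type $2^2$. We get a product of type $2^4$ from $(1\,2)(3\,4)$ and $(5\,6)(7\,8)$ if $j=2$, from $(1\,2)(3\,4)(5\,6)$ and $(1\,3)(2\,4)(7\,8)$ if $j=3$, and by making two replacements if $j\geqslant4$. This proves the claim.

Commuting involutions can be conjugated simultaneously into $\bar P$, so the automorphism would preserve the set of transpositions. This is impossible, since their preimages have order $2$ in one cover and $4$ in the other. So part (1) is proved.

\subsection{The alternating groups}

The condition in part (3) is necessary by Theorem~\ref{bmthm}. Each block of $\talt_n$ is covered by a unique block of $\tsym_n^+$, of weight $w$ say. If $w\leqslant1$ its defect group is $Z$, and we have dealt with this case. If $w\geqslant2$, the defect group of the covering block is not contained in $\talt_n$. So the two block idempotents are equal, and the block of $\talt_n$ has a Sylow subgroup of $\talt_{2w}$ as a defect group. The order of this group determines $w$.

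So take blocks $b,c$ of $G=\tsym_m^+$ and $H=\tsym_n^+$ of the same weight $w\geqslant2$. Let $X$ be the complex from \S\ref{samesec}, with contractible summands removed. Let $\Gamma_0$ be the subgroup of index $2$ in $G\times H$ consisting of pairs of elements of equal parity. The graph of any lift of $\theta$ lies in $\Gamma_0$, so the terms of $X$ are relatively $\Gamma_0$-projective. By \eqref{centre} and Lemma~\ref{twist},
\[
\Ind_{\Gamma_0}^{G\times H}\Res_{\Gamma_0}X\cong X\oplus X.
\]

Let $X_0$ be an indecomposable summand of $\Res_{\Gamma_0}X$. The chain endomorphisms of $\Ind_{\Gamma_0}^{G\times H}X_0$ form a $\mathbb Z/2$-graded algebra whose even part is local. Since $k$ is algebraically closed of characteristic $2$, this algebra is local, as in Green's indecomposability theorem. Hence $X\cong\Ind_{\Gamma_0}^{G\times H}X_0$.

This says that $X$ is a complex of bimodules graded by parity, with even part $X_0$. The homotopy equivalence $kHc\to\End_G(X)$ respects this grading, and its even part is the natural map $k\talt_nc\to\End_{\talt_m}(X_0)$. So this map is a homotopy equivalence, and similarly on the other side. Thus $X_0$ is a splendid Rickard complex for $k\talt_mb$ and $k\talt_nc$, and Theorem~\ref{main} is proved.\qed

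\subsection{Decomposition matrices}

Write $D_B$ and $D_B^{\mathrm{spn}}$ for the parts of the decomposition matrix of $B$ whose rows correspond to linear characters (those with $z$ in the kernel) and to spin characters.

\begin{cory}
Let $B,B'$ be $2$-blocks of $\tsym_m^\sigma,\tsym_n^\sigma$ of the same weight. There is a perfect isometry between them which sends spin characters to spin characters, up to sign. Moreover
\[
D_B=\Sigma D_{B'}M,\qquad D_B^{\mathrm{spn}}=\Sigma'D_{B'}^{\mathrm{spn}}M,
\]
where $\Sigma,\Sigma'$ are signed permutation matrices and $M$ is the matrix of the Chuang--Rouquier equivalence on irreducible Brauer characters.
\end{cory}

\begin{proof}
Take $\cO$ large enough, and lift $X$ to $\cO$. The lift induces a perfect isometry which commutes with reduction modulo $2$ \cite{br2}. The group $\Delta Z$ lies in every vertex of a term, so it acts trivially on the lift, and $z$ acts by the same scalar on corresponding characters. Finally, for a simple module $S$ we have $X\otimes_{kH}S\simeq\bar X\otimes_{k\bar H}S$, which identifies $M$.
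\end{proof}

\begin{eg}
Let $B'$ and $B$ be the principal blocks of $\tsym_4^+$ and $\tsym_5^+$, which have weight $2$. The transposes of their decomposition matrices, with the spin characters to the right of the line, are
\[
\left(\begin{array}{ccccc|ccc}1&1&0&1&1&0&0&2\\0&1&1&1&0&1&1&1\end{array}\right),\qquad
\left(\begin{array}{ccccc|ccc}1&1&2&1&1&2&2&0\\0&1&1&1&0&1&1&1\end{array}\right).
\]
Up to signs, the single substitution $(x,y)\mapsto(2y-x,y)$ carries the columns of the first to those of the second, on both sides of the line.
\end{eg}

\section{Future directions}

\subsection{A local model for Rouquier blocks}

Rouquier blocks are Morita equivalent to explicit generalised Schur algebras, both for symmetric groups \cite{ek} and for double covers in odd characteristic \cite{kle}. We do not know such a model for double covers in characteristic $2$. By Theorem~\ref{main} it would describe every $2$-block up to derived equivalence, and the decomposition numbers in \cite{f1,f2} provide a test for any candidate.

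\subsection{Rings of definition}

The Chuang--Rouquier equivalences are defined over the $2$-adic integers, but ours cannot always be. The spin characters labelled by $(3,2)$ lie in a block of weight $1$ and have field of values $\mathbb Q(\sqrt{\pm3})$, whereas the characters of $\tsym_2^\pm$ take values in $\mathbb Q(\sqrt{-1})$. So over $\mathbb Q_2$ the two blocks have different centres. It would be interesting to find the smallest ring over which Theorem~\ref{main} holds.

\section{Index of notation}

\begin{tabular}{@{}lll}
$\tsym_n^\pm$, $\talt_n$&the double covers&\S\ref{back}\\
$\equiv$&equality modulo projective homomorphisms&\S\ref{back}\\
$M(R)$&the Brauer quotient&\S\ref{back}\\
$e'$, $\bar e$&the image of a block $e$, and the block covering it&\S\ref{pairsec}\\
$\Delta_\theta$, $\Delta Q$&the graph of $\theta$, and the diagonal copy of $Q$&\S\ref{mainsec}\\
$M_C$&the coinvariants of $C$&\S\ref{mainsec}\\
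$\Gamma$, $\ve_Q$, $\ve'_Q$, $\bar\ve_Q$&$G\times H$, and the local idempotents&\S\ref{liftsec}\\
$\cM$, $\bar\cM$, $M[Q]$&the categories of bimodules, and the local functors&\S\ref{locsec}\\
$\hat L,L,N,K,\hat C,C,\Lambda,\bar\Lambda$&the local groups and algebras&\S\ref{locsec}
\end{tabular}

\end{document}
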